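\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkb}{\mathfrak{b}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\def\ardeg{\operatorname{arith-deg}}
\def\Ann{\operatorname{Ann}}

\begin{document}

\title[Hilbert functions of Cohen-Macaulay local rings]
{Hilbert coefficients and Hilbert functions of Cohen-Macaulay local rings}
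\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $d\ge2$ and up to boundary effects, the
Hilbert coefficients and the initial segments of the Hilbert functions of
Cohen-Macaulay local rings. They lie in explicit convex cones, and in every
interior direction all large lattice points are attained. The proof rests on a
decomposition of the Hilbert series which extends to sequentially
Cohen-Macaulay modules. We also construct normal complete intersections of
every dimension $d\ge2$ whose Hilbert functions have arbitrarily many valleys.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Noetherian local ring $(R,\fkm)$, an $\fkm$-primary ideal $I$ and a
finitely generated $R$-module $M$ with $\dim M=d$. The Hilbert coefficients
$e_i(I,M)$ are the integers determined by the identity
$$\ell(M/I^{n+1}M)=\sum_{i=0}^d(-1)^ie_i(I,M)\binom{n+d-i}{d-i}\qquad(n\gg0),$$
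and the Hilbert function of $R$ is $H_R(n)=\ell(\fkm^n/\fkm^{n+1})$. For
parameter ideals the coefficients are closely tied to the structure of $M$.
Over a quotient of a Cohen-Macaulay ring, N. T. Cuong, S. Goto and H. L. Truong
\cite{CGT} proved that $M$ is sequentially Cohen-Macaulay exactly when the
coefficients of a distinguished parameter ideal are the arithmetic degrees of
$M$, taken with alternating signs. They also point out how little is known in
general about $e_i(I,M)$ for $i>0$. Indeed, the basic question is unanswered
even when $M=R$ is Cohen-Macaulay and $I=\fkm$ (see \cite{RV}, \cite{ERV}).

\vskip0.2cm
\noindent
{\bf The Characterization Problem:} Which numerical functions are Hilbert
functions of Cohen-Macaulay local rings of dimension $d$, and which integers
$e_0,\ldots,e_d$ are the Hilbert coefficients of such rings?
\vskip0.2cm

\noindent
Macaulay's theorem gives the answer when the associated graded ring is
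Cohen-Macaulay. Without this assumption, J. Elias \cite{E} determined the
Hilbert coefficients in dimension one. In higher dimension there are the
inequalities $e_1\ge e_0-1$ of D. G. Northcott \cite{No}, $e_2\ge0$ of M. Narita
\cite{Na} and $e_2\ge e_1-e_0+1$ of S. Itoh \cite{I}, Narita's example with
$e_3<0$, the finiteness theorem of V. Srinivas and V. Trivedi \cite{ST} for fixed
$d$ and $e_0$, and many results on nearly extremal cases \cite{RV}.

In this paper we solve the problem for large multiplicity, away from the
boundary of the admissible region (Theorem \ref{main}). For $d\ge2$ the Hilbert
coefficients satisfy
$$e_1\ge e_0-1\ge 0,\qquad e_2\ge te_1-\binom{t+1}{2}(e_0-1)\quad(t=1,2,\ldots).$$
Conversely, in every closed subcone of the interior of this region, all but
finitely many integer vectors $(e_0,\ldots,e_d)$ come from Cohen-Macaulay local
rings. This gives the complete list of linear inequalities between Hilbert
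coefficients, and none of them involves $e_3,\ldots,e_d$ (Corollary
\ref{linear}). The theorem gives a similar answer for arbitrary $\fkm$-primary
ideals, and for the vectors $(e_0,H_R(1),\ldots,H_R(N))$ with any $N$. In the
last case the cone is spanned by the sequences obtained from the Hilbert
function of a regular local ring by inserting zeros. The idea of replacing such
a classification by the description of a cone comes from Boij-S\"oderberg theory
\cite{ES}; for Hilbert functions of graded modules it was carried out by M. Boij
and G. G. Smith \cite{BS}. We do not decide which points near the boundary are
attained.

The proof starts from an exact description of the Hilbert series of filtered
Cohen-Macaulay modules (Theorem \ref{decomp}). It also extends the formula of
\cite{CGT} for sequentially Cohen-Macaulay modules to all $\fkm$-primary ideals
(Corollary \ref{seq}).

The rings that we use to fill the cones are not reduced, and one may hope that
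better rings at least have non-decreasing Hilbert functions. In dimension one
this fails for domains by J. Herzog and R. Waldi \cite{HW}, and for Gorenstein
rings by A. Oneto, F. Strazzanti and G. Tamone \cite{OST}. Adjoining a variable
makes any Hilbert function non-decreasing, so these examples do not carry over
to higher dimension. T. J. Puthenpurakal \cite{P1} proved monotonicity for
complete intersections of positive dimension and codimension at most two. The
conjecture that the codimension is irrelevant is recorded in \cite{P2}, with the
emphasis on dimension one. Our second result is that monotonicity fails for
isolated complete intersection singularities of every dimension $d\ge2$ (Theorem
\ref{CI}).

The paper has five sections. Section 2 introduces delay functions and proves the
decomposition of Hilbert series. In Section 3 we build rings with prescribed
delay functions. Section 4 contains the main theorem, its consequences and two
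examples. Complete intersections are treated in Section 5.

\section{Delay functions and arithmetic degree}

We write $\NN=\{0,1,2,\ldots\}$ and order $\NN^d$ componentwise. For
$\alpha\in\NN^d$ let $|\alpha|$ be the sum of its entries, and let
$\mathbf 1_j$ be the $j$-th unit vector. For $d\ge1$ we put
$p_a=\binom{a+d-1}{d-1}$, the number of $\alpha$ with $|\alpha|=a$. The letter
$k$ denotes a field. Non-positive powers of an ideal are the unit ideal.

A {\it stable $I$-filtration} of $M$ is a chain of submodules
$M=M_0\supseteq M_1\supseteq\cdots$ with $IM_n\subseteq M_{n+1}$ for all $n$ and
equality for large $n$. Its Hilbert series is $\sum_n\ell(M_n/M_{n+1})z^n$. For
a polynomial $h$ we put $e_i(h)=h^{(i)}(1)/i!$. Recall that the Hilbert series
of the $I$-adic filtration of $R$ has the form $h_I(z)/(1-z)^{\dim R}$ with
$h_I\in\ZZ[z]$, and that $e_i(I,R)=e_i(h_I)$.

\begin{dfn}
A {\it delay function} is a bounded order-preserving map $\psi:\NN^d\to\NN$. Its
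series is
$$E_\psi(z)=\sum_{\alpha\in\NN^d}z^{|\alpha|+\psi(\alpha)}.$$
A {\it corner} of $\psi$ is a point $\alpha$ with $\psi(\beta)<\psi(\alpha)$ for
all $\beta<\alpha$. The {\it level} of $\psi$ is the maximum of
$|\alpha|+\psi(\alpha)$ over the corners.
\end{dfn}

The corners are the minimal elements of the sets $\{\psi\ge j\}$, so there are
finitely many by Dickson's lemma. Every $\alpha$ lies above a corner at which
$\psi$ has the same value. Hence only finitely many delay functions have level
at most $r$, and each of them has at most $\binom{r+d}{d}$ corners. The constant
function $j$ has level $j$ and series $z^j/(1-z)^d$.

\begin{lem}\label{delay}
Let $\psi$ be a delay function on $\NN^d$ with $d\ge1$, and let $b=\max\psi$.
\begin{enumerate}
\item[$(1)$] We have $E_\psi=h_\psi/(1-z)^d$ with $h_\psi\in\ZZ[z]$, and
$$e_0(h_\psi)=1,\qquad e_1(h_\psi)=b,\qquad e_2(h_\psi)\ge\binom b2.$$
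\item[$(2)$] There is a random sequence of integers $\psi(0)=n_0<n_1<\cdots$
such that $E_\psi$ is the coefficientwise expectation of
$\sum_{a\ge0}p_az^{n_a}$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$. For $1\le j\le b$ the monomials $X^\alpha$ with $\psi(\alpha)\ge j$ span
a non-zero ideal of $k[X_1,\ldots,X_d]$. Write its Hilbert series as
$g_j(z)/(1-z)^d$. Then $g_j(1)=1$ and $g_j\le1$ on the interval $(0,1)$, so
$g_j'(1)\ge0$. From $z^c=1+(z-1)\sum_{j=1}^cz^{j-1}$ we get
$$h_\psi=1+(z-1)\sum_{j=1}^bz^{j-1}g_j(z).$$
Thus $e_0=1$, $e_1=b$ and $e_2=\sum_{j=1}^b(j-1+g_j'(1))\ge\binom b2$.

$(2)$. We use P\'olya's urn. Start at $\alpha^0=0$, and move from a point
$\alpha$ to $\alpha+\mathbf 1_j$ with probability $(\alpha_j+1)/(|\alpha|+d)$.
Suppose that the position $\alpha^a$ after $a$ steps is uniformly distributed in
degree $a$. Then a point $\beta$ of degree $a+1$ is reached with probability
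$\sum_j\beta_j/((a+d)p_a)=1/p_{a+1}$. So every $\alpha^a$ is uniformly
distributed, and $n_a=a+\psi(\alpha^a)$ has the required properties.
\end{proof}

In dimension one the next theorem is close to the Ap\'ery invariants studied in
\cite{CZ}. Its proof is a passage to initial terms, as in Gr\"obner basis
theory, but it needs no coefficient field.

\begin{theorem}\label{decomp}
Let $d\ge0$ and $e\ge1$. For a power series $S(z)$ the following conditions are
equivalent.
\begin{enumerate}
\item[$(1)$] $S$ is the Hilbert series of a stable $I$-filtration of a
Cohen-Macaulay module $M$, over some local ring, with $\dim M=d$ and
$e_0(I,M)=e$.
\item[$(2)$] $S=E_{\psi_1}+\cdots+E_{\psi_e}$ for delay functions $\psi_i$ on
$\NN^d$.
\end{enumerate}
For the $I$-adic filtration of a Cohen-Macaulay ring $R$ one can take
$\psi_1=0$. If moreover $I=\fkm$, one can also take $\psi_i\ge1$ for all
$i\ge2$.
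\end{theorem}

\begin{proof}
The case $d=0$ is trivial, so let $d\ge1$.

$(1)\Rightarrow(2)$. We may assume that $\Ann M=0$ and that the residue field is
infinite. Let $Q=(x_1,\ldots,x_d)$ be a reduction of $I$. There is an integer
$r$ with $Q^nM\subseteq M_n\subseteq Q^{n-r}M$ for all $n$. Since $M$ is
Cohen-Macaulay, $\ell(M/QM)=e$ and
\begin{equation}\label{quasi}
Q^nM/Q^{n+1}M=\bigoplus_{|\alpha|=n}x^\alpha(M/QM).
\end{equation}
Choose a chain $M=N_1\supset\cdots\supset N_{e+1}=QM$ with simple factors. Let
$\prec$ be the degree lexicographic order on $\NN^d$, and put
$$U_{\alpha,i}=x^\alpha N_i+\sum_{\beta\succ\alpha}x^\beta M\qquad(1\le i\le e+1).$$
If $\alpha^+$ is the successor of $\alpha$, then $U_{\alpha,e+1}=U_{\alpha^+,1}$.
So these submodules form a descending chain which refines the $Q$-adic
filtration. By \eqref{quasi}, multiplication by $x^\alpha$ identifies
$N_i/N_{i+1}$ with $U_{\alpha,i}/U_{\alpha,i+1}$. Multiplication by $x_j$ maps
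$U_{\alpha,i}$ into $U_{\alpha+\mathbf 1_j,i}$, and it therefore induces
isomorphisms between these simple factors. For $1\le i\le e$ define
$$\omega_i(\alpha)=\max\{n\mid M_n\cap U_{\alpha,i}\not\subseteq U_{\alpha,i+1}\}.$$
We have $|\alpha|\le\omega_i(\alpha)\le|\alpha|+r$, because
$U_{\alpha,i}\subseteq Q^{|\alpha|}M$ and
$Q^{|\alpha|+1}M\subseteq U_{\alpha,i+1}$. Since $x_jM_n\subseteq M_{n+1}$, we
also have $\omega_i(\alpha+\mathbf 1_j)\ge\omega_i(\alpha)+1$. Hence
$\psi_i(\alpha)=\omega_i(\alpha)-|\alpha|$ is a delay function.

The image of our chain in $M/M_n$ reaches zero after finitely many steps. Its
factor at $(\alpha,i)$ is
$U_{\alpha,i}/(U_{\alpha,i+1}+M_n\cap U_{\alpha,i})$, which is simple if
$\omega_i(\alpha)<n$ and zero otherwise. Thus
$$\ell(M/M_n)=\#\{(\alpha,i)\mid\omega_i(\alpha)<n\},$$
which proves $(2)$.

Now let $M=R$ and $M_n=I^n$, so that $N_2=\fkm$. If
$\omega_1(\alpha)>n=|\alpha|$, then some form $f$ of degree $n$ with a unit
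coefficient satisfies $f(x)\in I^{n+1}\subseteq\fkm I^n$. This is impossible,
since the images of $x_1,\ldots,x_d$ in $\bigoplus_nI^n/\fkm I^n$ are
algebraically independent. So $\psi_1=0$. If $I=\fkm$ and $i\ge2$, then
$U_{0,i}=N_i\subseteq I$, and so $\psi_i(0)\ge1$.

$(2)\Rightarrow(1)$. Let $P=k[[X_1,\ldots,X_d]]$ with maximal ideal $\fkn$. On
the free module $F=\bigoplus_iPv_i$ put
\begin{equation}\label{F}
F_n=\bigoplus_i\,(X^\alpha\mid|\alpha|+\psi_i(\alpha)\ge n)\,v_i.
\end{equation}
Clearly $\fkn F_n\subseteq F_{n+1}$. Let $n$ be at least the level of every
$\psi_i$, and let $X^\alpha v_i\in F_{n+1}$. Then $\alpha$ is not a corner, so
$\psi_i(\alpha-\mathbf 1_j)=\psi_i(\alpha)$ for some $j$, and
$X^\alpha v_i\in\fkn F_n$. Thus the filtration is stable. Its Hilbert series is
$\sum_iE_{\psi_i}$.
\end{proof}

Recall that $M$ is {\it sequentially Cohen-Macaulay} if it has a filtration
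$M=D_0\supset\cdots\supset D_s=H^0_\fkm(M)$ whose factors are Cohen-Macaulay of
strictly decreasing positive dimensions $d_0,\ldots,d_{s-1}$. By
\cite[Proposition 3.2]{CGT}, its arithmetic degrees are
$\ardeg_{d_i}(I,M)=e_0(I,D_i/D_{i+1})$ and $\ardeg_0(I,M)=\ell(D_s)$, and the
others are zero.

\begin{cor}\label{seq}
Let $M$ be sequentially Cohen-Macaulay, and put $a_j=\ardeg_j(I,M)$. There are
delay functions $\psi_{j,1},\ldots,\psi_{j,a_j}$ on $\NN^j$ such that
$$\sum_{n\ge0}\ell(I^nM/I^{n+1}M)z^n=\sum_{j=0}^d\sum_{i=1}^{a_j}E_{\psi_{j,i}}(z).$$
\end{cor}

\begin{proof}
The $I$-adic filtration of $M$ induces filtrations on the modules $D_i/D_{i+1}$
and $D_s$. They are stable by the Artin-Rees lemma, and their Hilbert series add
up to that of $M$. Apply Theorem \ref{decomp} to each of them.
\end{proof}

In these terms, the formula of \cite[Theorem 4.5]{CGT} says that all
$\psi_{j,i}$ with $j\ge1$ vanish when $I$ is a distinguished parameter ideal.

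\section{Construction of Cohen-Macaulay local rings}

The filtration \eqref{F} is usually not adic. We make it adic by writing each
corner monomial as a product of new nilpotent elements. Relations of this kind
occur in an example of H.-J. Wang recorded in \cite{CPR}, and in examples of
S. Goto, K. Nishida and K. Ozeki \cite{GNO}. The point here is that the number
of new elements needed is negligible compared with the multiplicity.

\begin{theorem}\label{realize}
For $d,r\ge1$ there is a constant $C=C(d,r)$ with the following property. Let
$\psi_2,\ldots,\psi_e$ be delay functions on $\NN^d$ of level at most $r$.
Assume that each of the constant functions $1,\ldots,r-1$ occurs at least
$Ce^{1-1/r}$ times among them. Then over every field $k$ there are a
Cohen-Macaulay local $k$-algebra $(R,\fkm)$ of dimension $d$ and an
$\fkm$-primary ideal $I$ with
$$h_I=1+h_{\psi_2}+\cdots+h_{\psi_e}.$$
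If $\psi_i\ge1$ for all $i$, then $I=\fkm$.
\end{theorem}

\begin{proof}
Put $\kappa=\binom{r+d}{d}$. For $2\le l\le r$ take disjoint sets $Y_l$ of
$s_l=l\lceil(\kappa e)^{1/l}\rceil$ variables. There are at least
$(s_l/l)^l\ge\kappa e$ monomials of degree $l$ in $Y_l$. Call a monomial
{\it short} if, for some $l$, it is a monomial in $Y_l$ of degree between $1$ and
$l-1$. Let $b_j$ be the number of short monomials of degree $j$. Then
$$b_j\le\sum_{l=2}^rs_l^{\,l-1}\le Ce^{1-1/r},\qquad\text{where }C=r(2r)^r\kappa.$$
So we can delete $b_j$ copies of the constant $j$ from the given list, for each
$j=1,\ldots,r-1$. Let $F=\bigoplus Pv_i$ be the free module over
$P=k[[X_1,\ldots,X_d]]$ with the filtration \eqref{F} defined by the remaining
functions.

For $2\le l\le r$ let $G_l$ be the set of the elements $X^\beta v_i$ for which
$\beta$ is a corner of $\psi_i$ and $|\beta|+\psi_i(\beta)=l$. Since
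$\#G_l\le\kappa e$, there is a map $\varphi$ from the monomials of degree $l$ in
$Y_l$ to $G_l\cup\{0\}$ whose image contains $G_l$. Put
$$R=P\oplus\bigoplus_{u\text{ short}}Pu\oplus F.$$
We make $R$ a commutative $P$-algebra with unit $1\in P$ as follows. The module
$F$ annihilates $F$ and all short monomials. Short monomials in different sets
$Y_l$ have product zero. For short monomials $u,u'$ in the same set $Y_l$,
$$u\cdot u'=\begin{cases}uu'&\text{if }\deg uu'<l,\\
\varphi(uu')&\text{if }\deg uu'=l,\\ 0&\text{if }\deg uu'>l.\end{cases}$$
The product of three short monomials in $Y_l$, in either bracketing, is given by
the same rule applied to $uu'u''$. All other triple products of basis elements
different from $1$ vanish. Hence $R$ is associative. The ideal
$\bigoplus Pu\oplus F$ is nilpotent, and $R$ is a finite free $P$-module. So $R$
is a Cohen-Macaulay local ring of dimension $d$ with residue field $k$.

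Now put
$$R_n=\fkn^n\oplus\bigoplus_{u\text{ short}}\fkn^{n-\deg u}u\oplus F_n.$$
Since $\fkn^aF_b\subseteq F_{a+b}$ and $G_l\subseteq F_l$, we have
$R_aR_b\subseteq R_{a+b}$. Thus $I=R_1$ is an $\fkm$-primary ideal and
$I^n\subseteq R_n$. We claim that $I^n=R_n$. The first two summands of $R_n$
clearly lie in $I^n$. Let $X^\alpha v_i\in F_n$. Choose a corner
$\beta\le\alpha$ with $\psi_i(\beta)=\psi_i(\alpha)$, and put
$l=|\beta|+\psi_i(\beta)$. Then $X^\beta v_i\in I^l$. This is clear for $l\le1$,
and for $l\ge2$ the element is a product of $l$ variables of $Y_l$. Therefore
$X^\alpha v_i\in I^{|\alpha|+\psi_i(\alpha)}\subseteq I^n$, which proves the
claim.

It follows that $h_I$ is the sum of $1+\sum_jb_jz^j$ and the polynomials
$h_{\psi_i}$ of the remaining functions. The terms $b_jz^j$ restore exactly the
deleted constants. Finally, if all $\psi_i\ge1$, then $F_1=F$ and $I=\fkm$.
\end{proof}

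\section{Characterization of Hilbert coefficients and Hilbert functions}

In this section $d\ge2$ is fixed.

\begin{dfn}
A set $\Sigma\subseteq\ZZ^p$ {\it fills} a closed convex cone
$\calC\subseteq\RR^p$ if $\Sigma\subseteq\calC$ and if, for every compact subset
$K$ of the interior of $\calC$, we have $\tau K\cap\ZZ^p\subseteq\Sigma$ for all
sufficiently large real $\tau$.
\end{dfn}

For $\epsilon\in\{0,1\}$ let $\Psi_\epsilon$ be the set of delay functions
$\psi\ge\epsilon$ on $\NN^d$. Let $\mathcal P_0$ be the set of the polynomials
$h_I-1$, where $I$ is an $\fkm$-primary ideal of a Cohen-Macaulay local ring of
dimension $d$. Let $\mathcal P_1$ be the subset obtained from $I=\fkm$.

\begin{prop}\label{fill}
Let $\Phi:\ZZ[z]\to\ZZ^p$ be an additive map whose first coordinate is
$h\mapsto h(1)$. Assume that the vectors $\Phi(z^j)$ with $j\ge1$ generate the
group $\ZZ^p$. Then $\Phi(\mathcal P_\epsilon)$ fills the closed convex cone
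$\calC$ generated by the vectors $\Phi(h_\psi)$ with $\psi\in\Psi_\epsilon$.
\end{prop}

\begin{proof}
Theorem \ref{decomp} gives $\Phi(\mathcal P_\epsilon)\subseteq\calC$. Let $K$ be
a compact subset of the interior of $\calC$. Let $\calC_r$ be the cone generated
by the finitely many $\Phi(h_\psi)$ with $\psi\in\Psi_\epsilon$ of level at most
$r$. A convex set and its closure have the same interior. So every point of $K$
is interior to a simplex with vertices in $\bigcup_r\calC_r$, and hence to some
$\calC_r$. By compactness, $K$ lies in the interior of one $\calC_r$. Enlarge
$r$ so that $\Phi(z),\ldots,\Phi(z^{r-1})$ generate $\ZZ^p$, and choose $\eta>0$
with
$$K-\eta\sum_{j=1}^{r-1}\Phi(z^j)\subseteq\calC_r.$$

Let $u\in\tau K\cap\ZZ^p$. Then $u=\sum c_\psi\Phi(h_\psi)$, summed over the
generators of $\calC_r$, with real $c_\psi\ge0$ and with $c_\psi\ge\eta\tau$ for
the constants $\psi=1,\ldots,r-1$. The lattice point
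$u-\sum\lfloor c_\psi\rfloor\Phi(h_\psi)$ lies in a bounded set independent of
$u$ and $\tau$. It is therefore an integer combination of
$\Phi(z),\ldots,\Phi(z^{r-1})$ with bounded coefficients. For large $\tau$ we
obtain $u=\sum n_\psi\Phi(h_\psi)$ with $n_\psi\in\NN$, and with
$n_\psi\ge\eta\tau/2$ for $\psi=1,\ldots,r-1$. The first coordinate shows that
$e=1+\sum n_\psi=O(\tau)$. Hence $\eta\tau/2\ge Ce^{1-1/r}$ for large $\tau$,
and Theorem \ref{realize} gives $u\in\Phi(\mathcal P_\epsilon)$.
\end{proof}

We next define the cones. Let $\calE_\epsilon$ be the set of
$(u_0,\ldots,u_d)\in\RR^{d+1}$ with
$$u_0\ge0,\qquad u_1\ge\epsilon u_0,\qquad
u_2\ge tu_1-\binom{t+1}{2}u_0\quad\text{for all integers }t\ge\epsilon.$$
For a subset $S=\{n_0<\cdots<n_{b-1}\}$ of $\{1,\ldots,N\}$, possibly empty, let
$v_S=(1,f_1,\ldots,f_N)$, where $f_{n_a}=p_a$ and $f_n=0$ for $n\notin S$. Let
$\calH_N\subseteq\RR^{N+1}$ be the cone generated by these $2^N$ vectors. Here
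is the main theorem.

\begin{theorem}\label{main}
Let $(R,\fkm)$ range over the Cohen-Macaulay local rings of dimension $d$, and
let $I$ range over their $\fkm$-primary ideals.
\begin{enumerate}
\item[$(1)$] The vectors $(e_0(\fkm,R)-1,e_1(\fkm,R),\ldots,e_d(\fkm,R))$ fill
$\calE_1$.
\item[$(2)$] The vectors $(e_0(I,R)-1,e_1(I,R),\ldots,e_d(I,R))$ fill $\calE_0$.
\item[$(3)$] For every $N\ge1$, the vectors
$$(e_0(\fkm,R)-1,\ H_R(1)-p_1,\ \ldots,\ H_R(N)-p_N)$$
fill $\calH_N$.
\end{enumerate}
The same holds if $R$ ranges only over algebras over a given field.
\end{theorem}

\begin{proof}
$(1)$ and $(2)$. Put $\Phi(h)=(e_0(h),\ldots,e_d(h))$. The vectors
$\Phi(z(z-1)^i)$ with $0\le i\le d$ form a unitriangular matrix, so Proposition
\ref{fill} applies. We must show that its cone $\calC$ is $\calE_\epsilon$. The
inclusion $\calC\subseteq\calE_\epsilon$ follows from Lemma \ref{delay}(1) and
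$$\binom b2-tb+\binom{t+1}{2}=\frac{(b-t)(b-t-1)}{2}\ge0.$$

For the converse, let $a\ge1$ and $1\le c\le d-1$. Let $\psi$ be $2$ on the
exponents of the monomials in $(X_1^a,X_2,\ldots,X_c)$ and $1$ elsewhere. Then
$h_\psi=z^2+z(1-z^a)(1-z)^c$. As $a\to\infty$, the numbers $e_i(h_\psi)$ stay
bounded for $i\le c$, while
$$e_i(h_\psi)=(-1)^{c+1}\binom{a+1}{i-c}+O(1)\qquad(i>c).$$
Let $\mathbf u_0,\ldots,\mathbf u_d$ be the unit vectors of $\RR^{d+1}$. We show
by descending induction that $\pm\mathbf u_j\in\calC$ for $3\le j\le d$. By the
inductive hypothesis, we stay in $\calC$ if we replace the coordinates of
$\Phi(h_\psi)$ of index greater than $j$ by zero. Dividing by $a^{j-c}$ and
letting $a\to\infty$, we get $(-1)^{c+1}\mathbf u_j\in\calC$ for $1\le c<j$. The
choices $c=1$ and $c=2$ give both signs. The same argument with $j=2$ and $c=1$
gives $\mathbf u_2\in\calC$. The constant functions now show that
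$$w_b=\Big(1,b,\binom b2,0,\ldots,0\Big)\in\calC\qquad(b\ge\epsilon).$$

Let $u\in\calE_\epsilon$. If $u_0=0$, the inequalities force $u_1=0$ and
$u_2\ge0$, so $u\in\calC$. Otherwise we may assume $u_0=1$. Put
$t=\lfloor u_1\rfloor\ge\epsilon$. The vector
$(1,u_1,tu_1-\binom{t+1}{2},0,\ldots,0)$ is a convex combination of $w_t$ and
$w_{t+1}$. We obtain $u$ from it by adding a non-negative multiple of
$\mathbf u_2$ and multiples of $\mathbf u_3,\ldots,\mathbf u_d$. Hence
$u\in\calC$.

$(3)$. Let $\Phi(h)$ consist of $h(1)$ and the coefficients of $z,\ldots,z^N$ in
$h/(1-z)^d$. The vectors $\Phi(z),\ldots,\Phi(z^{N+1})$ form a basis of
$\ZZ^{N+1}$, so Proposition \ref{fill} applies with $\epsilon=1$. By Lemma
\ref{delay}(2), every $\Phi(h_\psi)$ with $\psi\ge1$ is a convex combination of
the vectors $v_S$. Conversely, given $S=\{n_0<\cdots<n_{b-1}\}$, put
$n_a=N+1+a-b$ for $a\ge b$. Then $\psi(\alpha)=n_{|\alpha|}-|\alpha|$ belongs to
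$\Psi_1$ and $\Phi(h_\psi)=v_S$. Hence $\calC=\calH_N$.

The last assertion holds because Theorem \ref{realize} is valid over every
field.
\end{proof}

As recalled in the introduction, the first inequalities defining $\calE_0$ and
$\calE_1$ are classical. The theorem shows that our list is complete.

\begin{cor}\label{linear}
For real numbers $c_0,\ldots,c_d$ the following conditions are equivalent.
\begin{enumerate}
\item[$(1)$] $\sum_ic_ie_i(\fkm,R)$ is bounded below on the Cohen-Macaulay local
rings of dimension $d$.
\item[$(2)$] $\sum_ic_ie_i(\fkm,R)\ge c_0$ for all these rings.
\item[$(3)$] $c_i=0$ for $i\ge3$, and $c_0+c_1b+c_2\binom b2\ge0$ for all
integers $b\ge1$.
\end{enumerate}
\end{cor}

\begin{proof}
$(3)\Rightarrow(2)$. Letting $b\to\infty$ gives $c_2\ge0$. Now apply Theorem
\ref{decomp} and Lemma \ref{delay}(1).

$(2)\Rightarrow(1)$ is clear.

$(1)\Rightarrow(3)$. Suppose that the form $\sum c_iu_i$ is negative somewhere
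on $\calE_1$. Then it is negative on a closed ball $K$ in the interior. For
large $\tau$ the ball $\tau K$ contains lattice points, and they all come from
rings. This contradicts $(1)$. So the form is non-negative on $\calE_1$, which
contains $w_b$ for $b\ge1$ and $\pm\mathbf u_j$ for $j\ge3$.
\end{proof}

\begin{cor}\label{arbitrary}
Let $a_3,\ldots,a_d$ be integers, and let $c_1,\ldots,c_N$ be positive integers.
For every large integer $\tau$ there are Cohen-Macaulay local rings $R$ and $R'$
of dimension $d$ such that
\begin{enumerate}
\item[$(1)$] the Hilbert coefficients of $R$ are
$\tau+1,2\tau,2\tau,a_3,\ldots,a_d$;
\item[$(2)$] $H_{R'}(n)=\tau c_n$ for $n=1,\ldots,N$.
\end{enumerate}
\end{cor}

\begin{proof}
The point $(1,2,2,0,\ldots,0)$ is interior to $\calE_1$. The point
$v_\emptyset+\sum_nc_nv_{\{n\}}$ is interior to $\calH_N$, since the vectors in
this sum form a basis. Apply Theorem \ref{main} to small balls around these two
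points.
\end{proof}

Thus every non-trivial linear restriction on the values $H_R(n)$ must involve
the multiplicity. The following family of restrictions holds for all ideals and
modules. For $n=1$, $t=0$ and $I=\fkm$, $M=R$ it is Abhyankar's bound on the
embedding dimension.

\begin{cor}
Let $M$ be Cohen-Macaulay of dimension $d$. For all integers $n,t\ge0$,
$$(t+1)\,\ell(I^nM/I^{n+1}M)\le(d-1)\,\ell(M/I^nM)+\binom{t+d}{d}e_0(I,M).$$
\end{cor}

\begin{proof}
By Theorem \ref{decomp} and Lemma \ref{delay}(2), it suffices to check the
inequality for a series $\sum p_az^{n_a}$, with $1$ in place of $e_0(I,M)$.
Suppose that exactly $b$ of the $n_a$ are less than $n$. The coefficient of
$z^n$ is at most $p_b$, and the earlier coefficients add up to
$\binom{b+d-1}{d}$. The function $b\mapsto(t+1)p_b-(d-1)\binom{b+d-1}{d}$ has
increments $(d-1)p_b(t-b)/(b+1)$. So it is maximal at $b=t$, where it equals
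$\binom{t+d}{d}$.
\end{proof}

The next two examples show that Theorem \ref{main} must exclude both boundary
points and small lattice points.

\begin{ex}
Let $d=2$. The vector $(1,1,1)$ lies on the boundary of $\calE_1$, and none of
its positive multiples is attained. Indeed, if $e_1=e_0-1$, then Lemma
\ref{delay}(1) forces $\psi_2=\cdots=\psi_e=1$ in Theorem \ref{decomp}, and so
$e_2=0$.
\end{ex}

\begin{ex}
Let $d=2$. By Corollary \ref{arbitrary}, the coefficients $(\tau+1,2\tau,2\tau)$
occur for all large $\tau$. They do not occur for $\tau=1$, because a
Cohen-Macaulay local ring of multiplicity two has $h_\fkm=1+z$.
\end{ex}

\section{Hilbert functions of complete intersections}

In this section a {\it complete intersection} is a ring
$k[y_1,\ldots,y_v]_{(y)}/(f_1,\ldots,f_c)$ of dimension $v-c$. We say that a
function $H$ has $N$ {\it valleys} if there are integers
$a_1<b_1<c_1<a_2<\cdots<c_N$ with $H(a_i)>H(b_i)<H(c_i)$ for all $i$.

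We first show that adjoining roots transfers the Hilbert function of an ideal to
a maximal ideal, at the price of a smoothing. We then construct an ideal whose
Hilbert function has dips that are wide enough to survive this smoothing, and
steep enough to overcome the polynomial growth.

\begin{lem}\label{roots}
Let $(A,\fkm)$ be a complete intersection, and let $J=(f_1,\ldots,f_\sigma)$ be
$\fkm$-primary. Put $L(n)=\ell(A/J^n)$ and
$$B_q=A[Z_1,\ldots,Z_\sigma]/(Z_1^q-f_1,\ldots,Z_\sigma^q-f_\sigma).$$
Then $B_q$ is a complete intersection with $\dim B_q=\dim A$, and for $n\ge1$
$$\lim_{q\to\infty}q^{-\sigma}\sum_{i<qn}H_{B_q}(i)=\EE\,L(n-\xi).$$
Here $\xi$ is the integer part of the sum of $\sigma$ independent random
variables that are uniform on $[0,1]$.
\end{lem}

\begin{proof}
The ring $B_q$ is free over $A$ on the monomials $Z^\alpha$ with
$0\le\alpha_i<q$. It is local with maximal ideal $\fkn=\fkm B_q+\fka$, where
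$\fka=(Z_1,\ldots,Z_\sigma)$. This gives the first assertion. We have
$$\fka^i=\bigoplus_\alpha J^{\lceil(i-|\alpha|)/q\rceil}Z^\alpha,\qquad
\ell(B_q/\fka^i)=\sum_\alpha L(\lceil(i-|\alpha|)/q\rceil).$$
Choose $r$ with $\fkm^r\subseteq J$, and let $q\ge r$. Then
$\fkm^jB_q\subseteq\fka^{j-r}$ for all $j$, so
$\fka^{qn}\subseteq\fkn^{qn}\subseteq\fka^{qn-r}$. After division by $q^\sigma$,
the colengths of both outer ideals converge to the integral of the step function
$L(\lceil n-u_1-\cdots-u_\sigma\rceil)$ over $[0,1]^\sigma$. This integral is
$\EE\,L(n-\xi)$.
\end{proof}

Fix $d\ge2$ and $N\ge1$. Let $m=2^\lambda$ with $\lambda$ a large integer. All
asymptotic notation below refers to $\lambda\to\infty$, with constants depending
on $d$ and $N$. Put
$$s=m^7,\quad w=m^4,\quad W=\lfloor\sqrt\lambda\rfloor w,\quad
\nu=4\lambda m^6,\quad\rho=m\nu,\quad a=24\lambda m^2.$$
The group $\Gamma=(\ZZ/2^m\ZZ)^\nu$ has order $g=2^\rho=w^s$. For
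$\gamma\in\Gamma$ let $\|\gamma\|$ be the total number of ones in the binary
expansions of its coordinates, and put
$D_i=\{\gamma\mid\|\gamma\|\le i\}$. Then $|D_i|$ has order $\rho^i$ for fixed
$i$, and $D_i=\Gamma$ for $i\ge\rho$. For $T=\{0,t_1,\ldots,t_s\}\subseteq\Gamma$
let $nT$ be the set of sums of $n$ elements of $T$, and define
$$\delta(n)=\sum_{i\ge0}|\Gamma\setminus(nT+D_i)|.$$
This function is non-increasing, and $0\le\delta\le\rho g$.

The next proposition makes $\delta$ a steep staircase. Its proof is a second
moment argument in the manner of P. Erd\H os and A. R\'enyi \cite{ER}, applied
to sparse random vectors as in R. G. Gallager's codes \cite{Ga}.

\begin{prop}\label{stairs}
For large $\lambda$ there are $t_1,\ldots,t_s\in D_a$ and integers
$n_0,\ldots,n_{N-1}$ in $[sw/3,sw]$, at mutual distances greater than $10W$,
such that uniformly
$$\frac{\delta(n)}{g}=\begin{cases}j+1+o(1)&\text{if }n_j-5W\le n\le n_j-W/2,\\
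j+o(1)&\text{if }n_j+W/2\le n\le n_j+5W.\end{cases}$$
\end{prop}

\begin{proof}
Put $M_n=\binom{n+s}{s}$, so that $|nT|\le M_n$. Let $n_j$ be the least $n$ with
$M_n|D_j|\ge g$. From
$$(1+n/s)^s\le M_n\le\exp(s)(1+n/s)^s$$
we get $sw/3\le n_j\le sw$. For $sw/4\le n\le2sw$, the ratio
$M_{n+1}/M_n=1+s/(n+1)$ lies between $\exp(1/(3w))$ and $\exp(4/w)$. Hence
$M_n|D_j|/g=m^{o(1)}$ for $|n-n_j|\le10W$. This quotient tends to $0$ for
$n\le n_j-W/2$ and to $\infty$ for $n\ge n_j+W/2$. Since $|D_{j+1}|/|D_j|$ has
order $\rho$, the $n_j$ are more than $10W$ apart.

The bound $|nT+D_i|\le M_n|D_i|$ now gives $|nT+D_i|=o(g)$ in two cases: for
$i<j$ and $n\le n_j+5W$, and for $i=j$ and $n\le n_j-W/2$. This proves the lower
bounds on $\delta$ for every $T$. For the upper bounds, it suffices to find
$T\subseteq D_a$ such that for all $j<N$
\begin{equation}\label{goal}
|\Gamma\setminus((n_j+W/2)T+D_j)|+\sum_{i>j}|\Gamma\setminus((n_j-5W)T+D_i)|=o(g).
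\end{equation}

Choose all coordinates of all $t_i$ independently. With probability
$\theta=m^{-5}$ a coordinate is drawn uniformly from $\ZZ/2^m\ZZ$, and otherwise
it is zero. Note that $\theta\nu=4\lambda m$. The probability that $t_i$ has at
least $6\theta\nu$ non-zero coordinates is at most
$\binom{\nu}{6\theta\nu}\theta^{6\theta\nu}\le2^{-24\lambda m}$. As
$a=6\theta\nu m$, we have $T\subseteq D_a$ with probability $1-o(1)$.

We claim that for $sw/4\le n\le2sw$ and $\emptyset\ne D\subseteq\Gamma$,
\begin{equation}\label{moment}
\frac{\EE\,|\Gamma\setminus(nT+D)|}{g}\le\zeta:=
\eta+\frac{\eta g}{M_n}+\frac{g}{M_n|D|},\qquad\text{where }\eta=2^{-m/2}.
\end{equation}
Let $0\ne v\in\ZZ^s$ have entries of absolute value at most $n$. Let $h$ be the
number of its non-zero entries, and $h'$ the number of its odd entries. For a
character $\chi$ of $\ZZ/2^m\ZZ$, the mean value of $\chi$ on a coordinate of
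$\sum v_it_i$ is $(1-\theta)^{\#\{i\,\mid\,\chi^{v_i}\ne1\}}$. The exponent is
at least $h'$ if $\chi\ne1$. It equals $h$ if $\chi$ has order greater than $n$,
which excludes at most $n$ characters. By Fourier inversion, $\sum v_it_i$ takes
any given value with probability at most $\pi(v)^\nu$, where
$$\pi(v)=\min\{2^{-m}+(1-\theta)^{h'},\ n2^{-m}+(1-\theta)^h\}.$$

Let $\Sigma=\{u\in\NN^s\mid|u|\le n\}$, a set with $M_n$ elements, and fix
$u\in\Sigma$. Put $h_0=2m^6$, so that $(1-\theta)^{h_0}\le4^{-m}$. We split the
sum of $\pi(u-u')^\nu$ over $u'\in\Sigma\setminus\{u\}$ into three parts.
\begin{enumerate}
\item[(a)] The terms with $h'\ge h_0$ contribute at most
$(1+2^{-m})^\nu M_n/g$.
\item[(b)] Let $h'<h_0\le h$. Each term is at most $(2n)^\nu/g$. The vector $u'$
lies in one of at most $(s+1)^{h_0}$ classes modulo $2$. Each class contains at
most $M_{\lfloor n/2\rfloor}$ points of $\Sigma$, and
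$M_{\lfloor n/2\rfloor}\le(2/3)^sM_n$ because $n\ge2s$. So these terms
contribute at most $\exp(O(\lambda^2m^6))(2/3)^{m^7}M_n/g$.
\item[(c)] Let $1\le h<h_0$. Then $\theta\le\theta h\le2m$, and
$$\exp(-\theta h/4)-\exp(-\theta h)\ge\tfrac12\theta\exp(-m/2)\ge n2^{-m}.$$
Hence $\pi(v)^\nu\le\exp(-\theta h\nu/4)=\exp(-\lambda mh)$. At most $(2ns)^h$
vectors $v$ have $h$ non-zero entries. So these terms contribute at most
$\sum_{h\ge1}(2ns\exp(-\lambda m))^h$.
\end{enumerate}
For large $\lambda$ the total is at most $\eta+(1+\eta)M_n/g$.

Consider the map $\Sigma\times D\to\Gamma$ given by
$(u,\gamma)\mapsto\sum u_it_i+\gamma$. Its image is $nT+D$. Let $Y$ be the
number of ordered pairs of elements with the same image. Then
$$\EE\,Y\le M_n|D|+M_n|D|^2\Big(\eta+(1+\eta)\frac{M_n}{g}\Big)
=(1+\zeta)\frac{M_n^2|D|^2}{g}.$$
The Cauchy-Schwarz inequality gives $|nT+D|\ge M_n^2|D|^2/Y$. By Jensen's
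inequality, $\EE\,|nT+D|\ge g/(1+\zeta)\ge(1-\zeta)g$. This proves
\eqref{moment}.

For the values of $n$ in \eqref{goal} we have $g/M_n=m^{O(1)}$. So the terms
containing $\eta$ remain $o(1)$ after summation over $i\le\rho$. Moreover,
$$\sum_{j<i\le\rho}\frac{|D_j|}{|D_i|}\le
\frac{|D_j|}{|D_{j+1}|}+\rho\frac{|D_j|}{|D_{j+2}|}=O(1/\rho).$$
Together with the estimates for $M_n|D_j|/g$, this shows that the left side of
\eqref{goal}, summed over $j<N$, has expectation $o(g)$. Markov's inequality now
gives the required $T$.
\end{proof}

\begin{theorem}\label{CI}
For every field $k$ and all $d\ge2$ and $N\ge1$, there is a complete
intersection of dimension $d$ whose Hilbert function has $N$ valleys. If $k$ is
algebraically closed, it can be chosen to have an isolated singularity, and then
it is a normal domain.
\end{theorem}

\begin{proof}
Take $T$ and $n_0,\ldots,n_{N-1}$ from Proposition \ref{stairs}. Write
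$[\gamma]$ for the basis elements of the group algebra $k[\Gamma]$. Let
$C\subseteq k[\Gamma][x]$ be the subalgebra generated by $x$ and the $\rho$
elements
$$y_{i,l}=x\,[2^l\mathbf 1_i]\qquad(1\le i\le\nu,\ 0\le l<m).$$
They satisfy the $\rho$ relations $y_{i,l}^2=xy_{i,l+1}$, where $y_{i,m}=x$.
Modulo these relations, the polynomial ring in $x$ and the $y_{i,l}$ is spanned
over $k[x]$ by the squarefree monomials in the $y_{i,l}$. Their images are the
elements $x^{\|\gamma\|}[\gamma]$, which are independent over $k[x]$. So the
relations define $C$, and $\dim C=1$. The component of degree $i$ of $C$ has the
basis $x^i[\gamma]$ with $\gamma\in D_i$.

Let $I\subseteq C$ be generated by the elements $x^a[t]$ with $t\in T$. In
degree $an+i$ the ideal $I^n$ has the basis $x^{an+i}[\gamma]$ with
$\gamma\in nT+D_i$. Comparing colengths in $k[\Gamma][x]$, we get
\begin{equation}\label{curve}
\ell(C/x^{al}I^n)=ag(n+l)-\delta(0)+\delta(n)\qquad(n,l\ge0).
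\end{equation}

Let $A$ be the localization of $C[x_2,\ldots,x_d]$ at the origin. It is a
complete intersection of dimension $d$. Put $\fkb=(x_2,\ldots,x_d)$ and
$$J=(IA+\fkb)(x^aA+\fkb).$$
This ideal is generated by $\sigma=d(s+d)$ elements. Consider the coefficients
in $J^n$ of a monomial of degree $l$ in $x_2,\ldots,x_d$. Since $x^a\in I$, they
form the ideal $x^{a(n-l)}I^n$ for $l\le n$, and the ideal $I^{2n-l}$ for
$l\ge n$. There are $\binom{l+d-2}{d-2}$ such monomials. Hence \eqref{curve}
gives the following formula for $L(n)=\ell(A/J^n)$:
\begin{equation}\label{L}
\begin{aligned}
L(n)={}&ag\binom{2n+d-1}{d}-\delta(0)\binom{2n+d-2}{d-1}\\
&+\binom{n+d-2}{d-1}\delta(n)+\sum_{i=1}^n\binom{2n-i+d-2}{d-2}\delta(i).
\end{aligned}
\end{equation}

Fix $j<N$, and put $\Theta=g\binom{n_j+d-2}{d-1}$. We examine the four terms on
the interval $|n-n_j|\le5W$, where $n$ has order $m^{11}$. By Taylor's formula,
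the first term differs from an affine function by
$$O(W^2agn^{d-2})=O(\Theta\lambda^2/m)=o(\Theta).$$
For the second term the error is $O(W^2\rho gn^{d-3})=o(\Theta)$. The part of
the last sum with $i\le n_j-5W$ is a polynomial in $n$, and the same error bound
applies to it. The rest of that sum has $O(W)$ terms, each with $\delta(i)=O(g)$,
so it is $O(Wgn^{d-2})=o(\Theta)$. The third term is
$\Theta\delta(n)/g+o(\Theta)$. Therefore there is an affine function $\Lambda$
with
\begin{equation}\label{step}
L(n)=\Lambda(n)+\Theta\,\delta(n)/g+o(\Theta)\qquad(|n-n_j|\le5W).
\end{equation}

Let $\xi$ be as in Lemma \ref{roots}, and put $\mu=\lfloor\sigma/2\rfloor$.
Hoeffding's inequality \cite{H} states that a sum of $\sigma$ independent random
variables with values in $[0,1]$ deviates from its mean by at least $t$ with
probability at most $2\exp(-2t^2/\sigma)$. With $t=W/4$ it gives
$$\Pr(|\xi-\mu|>W/2)\le2\exp(-W^2/(8\sigma))\le\exp(-m).$$
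By \eqref{L} and \eqref{step}, both $L$ and $|\Lambda|$ are at most $m^{O(1)}g$
within distance $3W+\sigma$ of $n_j$. So the event $|\xi-\mu|>W/2$ contributes
only $o(\Theta)$ to the expectations below. Put
$\widetilde L(n)=\EE\,L(n+\mu-\xi)$, and let $\widetilde\Lambda$ be the affine
function $\EE\,\Lambda(n+\mu-\xi)$. Proposition \ref{stairs} and \eqref{step}
yield
$$\widetilde L(n)-\widetilde\Lambda(n)=
\begin{cases}(j+1+o(1))\Theta&\text{for }n=n_j-3W,\ n_j-W,\\
(j+o(1))\Theta&\text{for }n=n_j+W,\ n_j+3W.\end{cases}$$
These four points bound three consecutive intervals of length $2W$. The
increment of $\widetilde L$ over the middle one is smaller than each of the
other two by $(1+o(1))\Theta$.

Fix $\lambda$ so large that these differences are positive for all $j<N$, and
then take $q$ large in Lemma \ref{roots}. For each $j$ we get three consecutive
intervals of length $2qW$ such that the sum of $H_{B_q}$ is strictly smallest
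over the middle one. A minimum on the middle interval and maxima on the outer
ones form a valley. The intervals for different $j$ are disjoint, so $H_{B_q}$
has $N$ valleys.

Finally, let $k$ be algebraically closed, and write
$B_q=k[y_1,\ldots,y_v]_{(y)}/(f_1,\ldots,f_c)$ with polynomials $f_i$ and
$v-c=d$. Choose $r$ larger than all the integers occurring in the valleys. Add
to each $f_i$ a general linear combination of the monomials of degrees $r$ and
$r+1$. This does not change the Hilbert function in degrees below $r$. At a
point other than the origin, these monomials span all first order Taylor
expansions. So the condition that the new equations vanish at that point with
Jacobian rank less than $c$ has codimension $c+(v-c+1)>v$ in the space of
coefficients. Hence their zero scheme is smooth of dimension $d$ away from the
origin. Its local ring at the origin is therefore a complete intersection of
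dimension $d$ with an isolated singularity. It is normal by Serre's criterion,
since $d\ge2$.
\end{proof}

\end{document}
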